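\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\op}[1]{\mathcal{#1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\sh}[1]{{#1}^{\sharp}}
\newcommand{\tm}{\tilde{m}}
\newcommand{\ca}{\textup{(\textbf{a})}}
\newcommand{\cb}{\textup{(\textbf{b})}}
\newcommand{\cw}{\textup{(\textbf{w})}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The weak null condition for\\
quadratic derivative nonlinear Schr\"odinger systems\\
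in two space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We prove that a weak null condition of Lindblad--Rodnianski type implies small
data global existence for every mass-resonant quadratic derivative
Schr\"odinger system in two space dimensions. The solutions of the reduced ODE
may grow exponentially, whereas they are bounded in the results of
Sakoda--Sunagawa and their later extensions. The data are assumed to decay like
$e^{-|x|^\sigma}$, with any $\sigma>0$. We also obtain the asymptotic profile
and show that the condition is necessary for our estimates. The weight cannot
be replaced by any algebraic one: there is a system satisfying the weak null
condition whose solutions blow up for a sequence of data tending to zero in the
Schwartz class.\\

\noindent{\bf Key Words:}\
Derivative nonlinear Schr\"odinger systems; weak null condition; mass
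resonance; long-range interaction; small data blow-up.\\

\noindent{\bf 2020 Mathematics Subject Classification:}\ 35Q55, 35B40, 35B44

\section{Introduction}\label{sec_intro}

We are concerned with small solutions of the system
\begin{equation}\label{NLS}
\left\{\begin{array}{l}
\op{L}_{m_j}u_j=F_j(u,\pa_xu),\quad t>0,\ x\in\R^2,\ j=1,\dots,N,\\
u_j(0,x)=\varphi_j(x),\qquad x\in\R^2,\ j=1,\dots,N.
\end{array}\right.
\end{equation}
Here $\op{L}_m=i\pa_t+\frac1{2m}\Delta$, the masses $m_j$ are non-zero real
numbers, and each $F_j$ is a quadratic form in $u$, $\pa_xu$ and their complex
conjugates.

We begin with the background. Free solutions decay like $t^{-1}$, which just
fails to be integrable, and smallness of the data does not by itself prevent
blow-up \cite{IW}. If the masses are in resonance, the ansatz
\[
u_j(t,x)\approx t^{-1}e^{im_j|x|^2/(2t)}\,Y_j(\log t,x/t)
\]
leads to a system of ordinary differential equations
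\begin{equation}\label{ODE}
i\pa_\tau Y=p(\xi;Y)
\end{equation}
with a parameter $\xi\in\R^2$, where $p$ is quadratic in $Y$. The problem is to
decide which property of \eqref{ODE} guarantees global existence for
\eqref{NLS}.

Hayashi--Li--Naumkin \cite{HLN} and Li \cite{Li} treated systems without
derivatives which have a coercive conserved quantity, and
Ikeda--Katayama--Sunagawa \cite{IKS} treated derivative systems under the null
condition $p\equiv0$. Sakoda--Sunagawa \cite{SS} unified these results. They
proved global existence and $O(t^{-1})$ decay for small data in weighted
Sobolev spaces, provided that \eqref{ODE} conserves a positive Hermitian form.
Katayama--Sakoda \cite{KS} described the asymptotic behavior in terms of
\eqref{ODE}. The most general result of this kind known to us is due to
Katayama--Masaki, and we quote it from the account in \cite{MU}. It assumes the
\emph{bounded weak null condition}
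\begin{equation}\label{bounded}
\sup_\tau|Y(\tau)|\le C|Y(0)|\quad\text{for all solutions of \eqref{ODE}}.
\end{equation}

In all these works the solution decays at the free rate. If \eqref{ODE} has
growing solutions, one can only expect a rate $t^{-1+\delta}$. The energy
inequality then gives a bound of size $\exp(t^\delta)$, and the usual argument
does not close. For wave equations, Lindblad--Rodnianski \cite{LR} proposed
that global existence should nevertheless hold under the \emph{weak null
condition}, which allows the solutions of the reduced system and their
derivatives to grow exponentially in $\tau=\log t$. Keir \cite{Keir1,Keir2}
proved this under additional structural assumptions, or under boundedness and
stability assumptions. For Schr\"odinger equations, Masaki--Segata--Uriya
\cite{MSU} have very recently handled one fully coupled system with growing
profiles, the cubic AKNS system on the line. They use exponentially decaying
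data and a gauge transform adapted to that system.

Our purpose is to settle the corresponding question for all mass-resonant
systems \eqref{NLS}. We show that the weak null condition suffices, with no
further structure, for data which decay like $e^{-|x|^\sigma}$ for some
$\sigma>0$. We show that it is equivalent to the resulting estimates. Finally,
we show that it does not suffice for data which are small only in Sobolev
spaces with algebraic weights.

\section{Main Results}\label{sec_result}

We follow the notation of \cite{SS}. Let $I_N=\{1,\dots,N\}$ and
$\sh{I}_N=\{1,\dots,2N\}$. For $z\in\C^N$ put $\sh z=(z,\cc z)\in\C^{2N}$, and
put $\tm_k=m_k$, $\tm_{N+k}=-m_k$ for $k\in I_N$. We write
\begin{align*}
F_j(u,\pa_xu)&=\sum_{|\alpha|,|\beta|\le1}\sum_{k,l\in\sh I_N}
C^{\alpha,\beta}_{j,k,l}(\pa_x^\alpha\sh u_k)(\pa_x^\beta\sh u_l),\\
p_j(\xi;Y)&=\sum_{|\alpha|,|\beta|\le1}\sum_{k,l\in\sh I_N}
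C^{\alpha,\beta}_{j,k,l}(i\tm_k\xi)^\alpha(i\tm_l\xi)^\beta\,\sh Y_k\sh Y_l.
\end{align*}
Let $\Phi_\tau(\xi;Y)$ be the solution of \eqref{ODE} with value $Y$ at
$\tau=0$. The symbol $D$ denotes the real differential with respect to
$Y\in\C^N\simeq\R^{2N}$. Our assumptions are the mass resonance condition of
\cite{SS} and the weak null condition:
\begin{description}
\item[\ca] $C^{\alpha,\beta}_{j,k,l}=0$ unless $m_j=\tm_k+\tm_l$.
\item[\cw] All solutions of \eqref{ODE} exist for $\tau\ge0$, and there are
$K\ge1$ and $\kappa\ge0$ such that
\[
|D\Phi_\tau(\xi;Y)|\le K\exp\bigl(K\jb\xi^\kappa|Y|\tau\bigr),\qquad
\tau\ge0,\ \xi\in\R^2,\ Y\in\C^N.
\]
\end{description}
Here $\jb\xi=(1+|\xi|^2)^{1/2}$. Because of the scaling law
\begin{equation}\label{scaling}
\Phi_\tau(\xi;\lambda Y)=\lambda\Phi_{\lambda\tau}(\xi;Y),\qquad\lambda\in\R,
\end{equation}
\cw\ is a condition on small solutions only. It is equivalent to global
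existence together with $|D\Phi_\tau|\le Ke^{K\tau}$ for
$|Y|\le\jb\xi^{-\kappa}$.

We set $\op J_m=x+\frac{it}m\pa_x$,
$(\op F_m\phi)(\xi)=\frac m{2\pi i}\int e^{-imy\cdot\xi}\phi(y)\,dy$ and
\[
\|\varphi\|_{\op X^{s,\sigma}}
=\|\varphi\|_{H^{2s}}+\|e^{|x|^\sigma}\varphi\|_{L^2}.
\]
The Schwartz class on $\R^2$ is denoted by $\op S$.

\begin{thm}\label{thm_main}
Assume \ca\ and \cw. Let $0<\sigma\le1$ and let $s\ge\max\{5,\kappa\}$ be an
integer. If $\eps:=\|\varphi\|_{\op X^{s,\sigma}}$ is sufficiently small, then
\eqref{NLS} has a unique global solution $u\in C([0,\infty);H^{2s})$, and
\begin{equation}\label{main_est}
\sum_{j\in I_N}\sum_{|\alpha|\le2}\Bigl(\|\op J_{m_j}^\alpha u_j(t)\|_{L^2}
+(1+t)\|\op J_{m_j}^\alpha u_j(t)\|_{L^\infty}\Bigr)\le C\eps(1+t)^{C\eps}
\end{equation}
for $t\ge0$. Moreover there is a continuous function $Y^+:\R^2\to\C^N$ with
\begin{equation}\label{Yplus}
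|Y^+(\xi)|\le C\eps\jb\xi^{-s},\qquad
|Y_j^+(\xi)-\op F_{m_j}\varphi_j(\xi)|\le C\eps^{4/3},
\end{equation}
such that, for $t\ge1$ and $\xi=x/t$,
\begin{equation}\label{asymp}
\Bigl|u_j(t,x)-t^{-1}e^{im_j|x|^2/(2t)}\,
\Phi_{\log t}\bigl(\xi;Y^+(\xi)\bigr)_j\Bigr|
\le C\eps\,t^{-2+C\eps}\jb\xi^{-s}.
\end{equation}
The constant $C$ does not depend on $\varphi$.
\end{thm}

The next two theorems show that neither \cw\ nor the type of weight is an
artifact of the proof.

\begin{thm}\label{thm_conv}
Assume \ca. Suppose that there are an integer $s\ge5$, $\sigma\in(0,1]$ and
$C>0$ such that every $\varphi\in C_0^\infty$ with sufficiently small
$\eps=\|\varphi\|_{\op X^{s,\sigma}}$ gives a solution
$u\in C([0,\infty);H^{2s})$ satisfying \eqref{main_est}. Then \cw\ holds with
$\kappa=2s$.
\end{thm}

\begin{thm}\label{thm_blow}
There are a system \eqref{NLS} satisfying \ca\ and \cw, and a sequence of data
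$\varphi^{(n)}\to0$ in $\op S$, such that each of the corresponding solutions
becomes unbounded in $L^\infty$ in finite time.
\end{thm}

\begin{rmk}
Besides \ca, the theorem of \cite{SS} assumes
\begin{description}
\item[\cb] $\im\jb{p(\xi;Y),HY}_{\C^N}\equiv0$ for some positive Hermitian
matrix $H$.
\end{description}
This implies \eqref{bounded} uniformly in $\xi$, and that in turn implies \cw\
with $\kappa=2$ by the Gronwall lemma. In this case \eqref{asymp} gives back the
bounds $\|u(t)\|_{L^2}+(1+t)\|u(t)\|_{L^\infty}\le C\eps$. For such systems the
earlier results need only algebraic weights, and we do not recover that feature.
By Theorem~\ref{thm_blow}, no theorem covering all of \cw\ can have it. Data of
the form $\eps\psi$ with $\psi\in C_0^\infty$ are always covered by
Theorem~\ref{thm_main}.
\end{rmk}

\begin{rmk}
A simple fully coupled example which violates \eqref{bounded} is
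\[
\op L_{m_1}u_1=\cc{u_2}u_3,\quad\op L_{m_2}u_2=\cc{u_1}u_3,\quad
\op L_{m_3}u_3=m_2u_2\pa_{x_1}u_1-m_1u_1\pa_{x_1}u_2
\]
with $m_3=m_1+m_2$. Here $Y_3$ is constant, and $(Y_1,Y_2)$ solves a linear
system with exponents $\pm|Y_3|$. So \cw\ holds. By \eqref{Yplus} and
\eqref{asymp} there are arbitrarily small data with
$\|u(t)\|_{L^\infty}\ge c\eps t^{-1+c\eps}$ for large $t$, where $c>0$. Thus the
growth factor in \eqref{main_est} has the correct form.
\end{rmk}

\begin{rmk}
Theorem~\ref{thm_conv} concerns existence together with \eqref{main_est}. We do
not claim that \cw\ is necessary for existence alone. We also leave open
whether an exponential bound on $\Phi_\tau$, without one on $D\Phi_\tau$, is
enough for existence. Systems violating \ca\ are not considered, and we have not
tried to minimize $s$, or $N$ in Theorem~\ref{thm_blow}.
\end{rmk}

Let us outline the proof. Since no mass vanishes, \ca\ implies that neither
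factor of a term of $F_j$ has the mass $m_j$. This observation is used twice.
First, the flow $\Phi_\tau$ preserves volume. Hence \cw\ controls
$(D\Phi_\tau)^{-1}$ as well, and \eqref{ODE} is automatically stable under
decaying perturbations. (A stability property of this kind is a separate
hypothesis in \cite{Keir2}.) Second, the terms which lose a derivative are
non-resonant, so that a normal form replaces the smoothing estimates of
\cite{IKS,SS}. This matters because those estimates require
$t\|u(t)\|_{L^\infty}$ to be small.

We then use two Gevrey norms in the variable $\xi=x/t$. Their radii decrease in
time, a familiar device which is also used in \cite{MSU}. Ours tend to zero
like a small power of $t$. The stronger norm is estimated by the energy method
and may grow like $\exp(t^\delta)$. Even so, it shows that derivatives of order
much larger than $t^\delta$ contribute nothing to the weaker norm. Two
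derivatives therefore cost only a small power of $t$ in the weaker norm, and
that norm can be estimated by treating \eqref{NLS} as a perturbation of
\eqref{ODE}.

Theorem~\ref{thm_blow} comes from an effect which \eqref{ODE} does not see. At
$\xi$-frequencies of size about $t^{1/2}$, the unequal dispersion of the
components can make a stable solution of \eqref{ODE} unstable. If that solution
has size $t^\delta$, the resulting amplification beats every power of $t$.

\section{Preliminaries}\label{sec_prelim}

From now on we assume \ca. Until the end of Section~\ref{sec_conv} we fix
$s\ge5$, $\sigma$, and an integer $q\ge8$ with $q>1/\sigma$. Constants $C$ may
depend on these and on the system, and may change from line to line.

\subsection{The operator $\Gamma$ and Gevrey norms}

We attach a \emph{mass} to each function which occurs. The mass of $\sh u_k$ is
$\tm_k$. Differentiation preserves the mass, conjugation changes its sign, and
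masses add under multiplication. On a function of mass $\mu$ we let
\[
\op L=\op L_\mu,\qquad\Gamma_a=t\pa_{x_a}-i\mu x_a=-i\mu\op J_{\mu,a}\quad(a=1,2).
\]
Condition \ca\ says that each term of $\op L\sh u_j$ has the mass of $\sh u_j$.
The operators $\Gamma_a$ are skew-symmetric, commute with each other and with
$\op L$, and satisfy
\begin{equation}\label{leibniz}
\Gamma_a(fg)=(\Gamma_af)g+f\,\Gamma_ag,\qquad
\Gamma_a\cc f=\cc{\Gamma_af},\qquad[\Gamma_a,\pa_{x_b}]=i\mu\delta_{ab}.
\end{equation}
The free group $e^{it\Delta/(2\mu)}$ conjugates $-i\mu x_a$ to $\Gamma_a$. So
H\"older's inequality gives
$\|\Gamma^\alpha f\|_{L^2}\le\max_a\|\Gamma_a^{|\alpha|}f\|_{L^2}$.

For $t\ge1$ we define the \emph{profile} $v$ of $u$ by
\[
u_j(t,x)=t^{-1}e^{im_j|x|^2/(2t)}v_j(t,x/t).
\]
This is an isometry of $L^2$. It turns $\Gamma$ into $\pa_\xi$, $\pa_x$ into
$im_j\xi+t^{-1}\pa_\xi$, and $\op L_{m_j}$ into
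$i\pa_t+(2m_jt^2)^{-1}\Delta_\xi$. Hence \eqref{NLS} becomes
\begin{equation}\label{v_eq}
it\pa_tv=p(\xi;v)+R,
\end{equation}
where each $R_j$ is a linear combination of the terms
\begin{equation}\label{R_terms}
t^{-1}\Delta_\xi v_j,\qquad
t^{-1}\xi^\beta\sh v_k\,\pa_{\xi_a}\sh v_l\ \ (|\beta|\le1),\qquad
t^{-2}\pa_{\xi_a}\sh v_k\,\pa_{\xi_b}\sh v_l.
\end{equation}

Put $\omega_k(r)=r^k/k!^q$ and $c_0=3^{1-q}$. Since $q\ge8$, we have
$2c_0\le2^{-q}/4$. For $0<r\le1$ and $n\in\Z_+\cup\{\infty\}$ we define
\begin{align*}
E_r^n(t)&=\|u(t)\|_{H^{2s}}
+\sum_{a=1}^2\sum_{k\le2n}\omega_k(r)\|\Gamma_a^ku(t)\|_{L^2},\\
X_r^n(t)&=\sum_{a=1}^2\sum_{k\le n}\sum_{|\beta|\le3}
\omega_k(c_0r)\|\Gamma_a^k\pa_x^\beta u(t)\|_{L^\infty},
\end{align*}
and we omit $n$ when $n=\infty$. For functions of $\xi$ and $0<\rho\le1$ we put
\[
[f]_k=\max_{|\alpha|=k}\sup_\xi\jb\xi^s|\pa_\xi^\alpha f(\xi)|,\qquad
\|f\|_\rho=\sum_{k\ge0}\omega_k(\rho)[f]_k.
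\]
The Leibniz formula and $\binom kl\omega_k\le\omega_l\omega_{k-l}$ give
\begin{equation}\label{algebra}
\|\xi^\beta fg\|_\rho\le C\|f\|_\rho\|g\|_\rho,\qquad|\beta|\le2.
\end{equation}

\begin{lem}\label{lem_interp}
Let $u(t)\in\op S$. With $C$ independent of $t$, $r$, $n$ and $k$, we have
\begin{align}
X_r^n(t)&\le CE_r^n(t)&&(t\ge0),\label{XE}\\
\omega_k(2c_0r)[v(t)]_k&\le Cr^{-s-2}3^{-k}E_r(t)&&(t\ge1),\label{vE}\\
X_r(t)&\le Ct^{-1}r^{-3}\|v(t)\|_{2c_0r}&&(t\ge1).\label{Xv}
\end{align}
\end{lem}

\begin{proof}
Let $|\alpha|=k\le n$ and $|\beta|\le s$. We have
$\|\Gamma^\alpha\pa_x^\beta u\|_{L^2}^2
=|\jb{\pa_x^\beta\Gamma^{2\alpha}\pa_x^\beta u,u}_{L^2}|$. Commute $\pa_x^\beta$
to the right, and move the powers of $\Gamma$ to the second factor. This gives
the bound
\[
C(k+1)^s\|u\|_{H^{2s}}\max_{|\alpha'|\le2k}\|\Gamma^{\alpha'}u\|_{L^2}
\le C(k+1)^s\,\omega_{2k}(r)^{-1}(E_r^n)^2.
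\]
Since $(2k)!\le4^kk!^2$, we obtain
\begin{equation}\label{mixed}
\|\Gamma^\alpha\pa_x^\beta u\|_{L^2}\le C(k+1)^s\,\omega_k(2^{-q}r)^{-1}E_r^n.
\end{equation}
Now \eqref{XE} follows from $H^2\subset L^\infty$, \eqref{leibniz}, $s\ge5$ and
$\omega_k(c_0r)\le8^{-k}\omega_k(2^{-q}r)$.

Multiplication of $v_j$ by $\xi$ corresponds to
$(im_j)^{-1}(\pa_x-t^{-1}\Gamma)$. So the Sobolev inequality in $\xi$,
\eqref{leibniz} and \eqref{mixed} give
\[
[v]_k\le C(k+1)^s\max_{|\alpha|\le k+s+2,\ |\beta|\le s}
\|\Gamma^\alpha\pa_x^\beta u\|_{L^2}
\le C(k+1)^Cr^{-s-2}\omega_k(2^{-q}r)^{-1}E_r.
\]
This proves \eqref{vE}, because $\omega_k(2c_0r)\le4^{-k}\omega_k(2^{-q}r)$.
Finally, for $|\beta|\le3$,
\[
\|\Gamma_a^k\pa_x^\beta u_j\|_{L^\infty}
=t^{-1}\|\pa_{\xi_a}^k(im_j\xi+t^{-1}\pa_\xi)^\beta v_j\|_{L^\infty}
\le Ct^{-1}(k+1)^3\sum_{|k'-k|\le3}[v]_{k'}.
\]
Since $(k+1)^3\omega_k(c_0r)\le Cr^{-3}\omega_{k'}(2c_0r)$ for these $k'$, we
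get \eqref{Xv}.
\end{proof}

\subsection{Energy inequalities}

Let $w=(w_\lambda)$ be a finite family of functions with masses
$\mu_\lambda\in\{\tm_1,\dots,\tm_{2N}\}$, and let $0\le\nu\le1$. On an interval
$[t_1,t_2]$ we consider
\begin{equation}\label{linear}
(\op L_{\mu_\lambda}-i\nu\Delta)w_\lambda
=\sum_{\lambda'}b_{\lambda\lambda'}\cdot\nabla w_{\lambda'}+G_\lambda,
\qquad b_{\lambda\lambda'}=0\ \text{ if }\ \mu_\lambda=\mu_{\lambda'}.
\end{equation}
The case $\nu>0$ is needed only in the Appendix. Put
$\|w\|=\sum_\lambda\|w_\lambda\|_{L^2}$ and
\[
\Omega(t)=\max_{\lambda'}\sum_\lambda
\bigl(\|b_{\lambda\lambda'}(t)\|_{W^{2,\infty}}
+\|\pa_tb_{\lambda\lambda'}(t)\|_{L^\infty}\bigr),\qquad
\Omega^*=\sup_{[t_1,t_2]}\Omega.
\]
The next lemma is proved by a normal form in the spirit of Shatah \cite{Sha}.
Non-resonance and modified energies have been used to recover derivatives for
particular quadratic Schr\"odinger systems in \cite{Hira,Aka}.

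\begin{lem}\label{lem_energy}
Let $\Omega^*<\infty$ and $G\in L^1_tL^2_x$, and let
$w\in L^\infty_tL^2_x\cap C_tH^{-1}_x$ solve \eqref{linear}. Then
$w\in C_tL^2_x$ and
\[
\|w(t)\|\le C\|w(t_1)\|
+C\int_{t_1}^t\bigl((1+\Omega^*)\,\Omega\,\|w\|+\|G\|\bigr)\,dt',
\]
where $C$ depends only on $m_1,\dots,m_N$.
\end{lem}

\begin{proof}
For $L\ge1$ let $P=\nabla(L^2-\Delta)^{-1}$. On $L^2$ we have $\|P\|\le L^{-1}$
and $\|\nabla P\|\le1$, and $\Delta P=-\nabla+L^2P$. Put
\[
d_{\lambda\lambda'}=\frac1{2\mu_\lambda}-\frac1{2\mu_{\lambda'}},\qquad
(\op Bw)_\lambda=\sum_{\mu_{\lambda'}\ne\mu_\lambda}
d_{\lambda\lambda'}^{-1}\,b_{\lambda\lambda'}\cdot Pw_{\lambda'}.
\]
Choose $L=C(1+\Omega^*)$ so that $\|\op Bw\|\le\frac12\|w\|$. Write
$\op L'_\lambda=\op L_{\mu_\lambda}-i\nu\Delta$, $b=b_{\lambda\lambda'}$ and
$d=d_{\lambda\lambda'}$. Since $\op L'_\lambda=\op L'_{\lambda'}+d\Delta$, we
have
\[
\op L'_\lambda(b\cdot Pw_{\lambda'})
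=-d\,b\cdot\nabla w_{\lambda'}+dL^2\,b\cdot Pw_{\lambda'}
+[\op L'_\lambda,b]\cdot Pw_{\lambda'}+b\cdot P\op L'_{\lambda'}w_{\lambda'}.
\]
In the equation for $w+\op Bw$, the first term cancels the first order term of
\eqref{linear}. The second and third terms contribute at most $CL\Omega\|w\|$.
In the fourth we insert \eqref{linear} and write
$b\cdot\nabla w=\nabla\cdot(bw)-(\nabla\cdot b)w$. It then contributes at most
$C\Omega^2\|w\|+C\|G\|$. The evolution for $\op L'_\lambda$ is contractive on
$L^2$. So the Duhamel formula gives the estimate and the continuity for
$w+\op Bw$. Since $\op Bw\in C_tL^2_x$, the lemma follows.
\end{proof}

\begin{prp}\label{prp_energy}
Let $u\in C([t_1,t_2];\op S)$ solve \eqref{NLS}, and suppose that
$X^*=\sup_{[t_1,t_2]}X_r^n$ is finite. Then, with $C$ independent of $r$, $n$,
$t_1$ and $t_2$,
\[
E_r^n(t)\le CE_r^n(t_1)\exp\Bigl(C(1+X^*)^3\int_{t_1}^tX_r^n\,dt'\Bigr),
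\qquad t_1\le t\le t_2.
\]
\end{prp}

\begin{proof}
First let $m\ge3$ and $w=(\pa_x^\beta\sh u_j)_{|\beta|\le m,\,j\in\sh I_N}$. In
$\op Lw$, the terms containing a derivative of order $m+1$ have the form
$b\cdot\nabla w$, where $b$ is linear in $\sh u$ and $\pa_x\sh u$. Each entry of
$b$ has non-zero mass, so \ca\ gives the vanishing condition in \eqref{linear}.
The other terms are bounded in $L^2$ by $C\|u\|_{W^{2,\infty}}\|u\|_{H^m}$, by
the Gagliardo--Nirenberg inequality. Using \eqref{NLS} for $\pa_tb$, we get
$\Omega\le C\|u\|_{W^{3,\infty}}(1+\|u\|_{W^{3,\infty}})$. Hence
\begin{equation}\label{Hm}
\|u(t)\|_{H^m}\le C_m\|u(t_1)\|_{H^m}
\exp\Bigl(C_m\bigl(1+\sup_{[t_1,t]}\|u\|_{W^{3,\infty}}\bigr)^3
\int_{t_1}^t\|u\|_{W^{3,\infty}}\,dt'\Bigr).
\end{equation}

For the rest of $E^n_r$ we may assume $n<\infty$. Fix $a$ and put
$w_{k,j}=\omega_k(r)\Gamma_a^k\sh u_j$ for $k\le2n$. By \eqref{leibniz},
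$\op Lw_{k,j}$ is a sum over $0\le l\le k/2$ of boundedly many terms
\[
\binom kl\omega_k(r)\,(\Gamma_a^l\pa_x^\beta\sh u_{j''})
(\Gamma_a^{k-l}\pa_x^{\beta'}\sh u_{j'}),\qquad|\beta|,|\beta'|\le1,
\]
with bounded coefficients. Here $\tm_{j'}=\tm_j-\tm_{j''}\ne\tm_j$. Since
$\binom kl\ge\binom{2l}l\ge3^{l-1}$,
\[
\binom kl\omega_k(r)=\binom kl^{1-q}\omega_l(r)\,\omega_{k-l}(r)
\le C\omega_l(c_0r)\,\omega_{k-l}(r).
\]
For $k'\ge1$ we also have
\begin{equation}\label{comm}
\omega_{k'}(r)\Gamma_a^{k'}\pa_{x_b}\sh u_{j'}
=\pa_{x_b}w_{k',j'}+i\tm_{j'}\delta_{ab}\,r\,(k')^{1-q}\,w_{k'-1,j'}.
\end{equation}
So $w$ solves a system \eqref{linear} with $\|G\|\le CX_r^n\|w\|$ and
\[
\Omega\le C\sum_{l\le n}\sum_{|\beta|\le1}\omega_l(c_0r)
\bigl(\|\Gamma_a^l\pa_x^\beta u\|_{W^{2,\infty}}
+\|\pa_t\Gamma_a^l\pa_x^\beta u\|_{L^\infty}\bigr)\le CX_r^n(1+X_r^n).
\]
In the last step we commuted the derivatives as in \eqref{comm}, and used
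$\op L\Gamma_a^l\pa_x^\beta u=\Gamma_a^l\pa_x^\beta F$ with the Leibniz formula.
Lemma~\ref{lem_energy} and the Gronwall lemma complete the proof.
\end{proof}

\subsection{Stability of the reduced system}

In this subsection we assume \cw\ and $s\ge\kappa$. A term of $p_j$ containing
the factor $Y_j$ would need a second factor of mass zero. Hence
$\pa p_j/\pa Y_j=0$, and the real divergence $2\re\sum_j\pa(-ip_j)/\pa Y_j$ of
the vector field in \eqref{ODE} vanishes. By Liouville's formula
$\det D\Phi_\tau=1$, so that $|(D\Phi_\tau)^{-1}|\le|D\Phi_\tau|^{2N-1}$. By
\eqref{scaling} with $\lambda=-1$, the flow also exists for negative $\tau$.
Since $\Phi_\tau(\xi;0)=0$, we conclude that for $\tau\ge0$ and $Y\ne0$
\begin{equation}\label{flow}
|D\Phi_\tau(\xi;Y)|+|D\Phi_\tau(\xi;Y)^{-1}|
+\frac{|\Phi_{\pm\tau}(\xi;Y)|}{|Y|}\le C\exp\bigl(C\jb\xi^s|Y|\tau\bigr).
\end{equation}

\begin{lem}\label{lem_ode}
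Let $M\ge1$, let $\eps>0$ be small depending on $M$, and let $1\le t_1\le1/\eps$.
Fix $\xi$ and suppose that $itV'=p(\xi;V)+R$ on $[t_1,t_2]$, with
\[
|V(t_1)|\le M\eps\jb\xi^{-s},\qquad|R(t)|\le M\eps\,t^{-3/4}\jb\xi^{-s}.
\]
Put $A(t)=\Phi_{-\log t}(\xi;V(t))$. Then
\[
|A(t)|\le C\eps\jb\xi^{-s},\qquad|tA'(t)|\le Ct^{C\eps}|R(t)|,\qquad
|V(t)|\le C\eps\,t^{C\eps}\jb\xi^{-s}.
\]
Moreover every solution of $itZ'=Dp(\xi;V)Z$ satisfies
$|Z(t)|\le Ct^{C\eps}|Z(t')|$ for $t_1\le t'\le t\le t_2$. Here $C$ depends on
$M$ but not on $\eps$, $\xi$, $t_1$, $t_2$.
\end{lem}

\begin{proof}
By \eqref{flow}, $|A(t_1)|\le C\eps\jb\xi^{-s}$. Differentiating
$V=\Phi_{\log t}(\xi;A)$ gives
\[
tA'=D\Phi_{\log t}(\xi;A)^{-1}(-iR).
\]
As long as $|A|\le\eps^{1/2}\jb\xi^{-s}$, \eqref{flow} yields
$|tA'|\le C\eps t^{-1/2}\jb\xi^{-s}$, and hence $|A|\le C\eps\jb\xi^{-s}$. By
continuity these bounds hold on all of $[t_1,t_2]$. Using \eqref{flow} again, we
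get the first three assertions.

Next put $\tilde V(t)=\Phi_{\log t}(\xi;A(t_2))$ and
$\Psi(t)=D\Phi_{\log t}(\xi;A(t_2))$. We have
$|A(t)-A(t_2)|\le C\eps t^{-1/2}\jb\xi^{-s}$, and therefore
\[
|Dp(\xi;V)-Dp(\xi;\tilde V)|\le C\jb\xi^2|V-\tilde V|\le C\eps\,t^{-1/2+C\eps}.
\]
Since $\Psi$ is a fundamental matrix of the equation linearized at $\tilde V$,
it follows that $|t(\Psi^{-1}Z)'|\le C\eps t^{-1/4}|\Psi^{-1}Z|$. Thus
$|\Psi(t)^{-1}Z(t)|\le C|\Psi(t')^{-1}Z(t')|$, and \eqref{flow} gives the last
assertion.
\end{proof}

\section{A priori estimate and bootstrap argument}\label{sec_apriori}

Here we state the a priori estimate and deduce Theorem~\ref{thm_main} from it.
We need the following local result, which is proved in the Appendix.

\begin{lem}\label{lem_local}
Let $m\ge10$ be an integer. Solutions of \eqref{NLS} in
$L^\infty(0,T;H^m)\cap C([0,T];L^2)$ belong to $C([0,T];H^m)$. Two such
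solutions satisfy $\|u(t)-u'(t)\|_{L^2}\le C\|u(0)-u'(0)\|_{L^2}$, with $C$
depending only on $T$ and their $H^m$ bounds. For $\varphi\in\op S$ there is a
solution $u\in C([0,T^*);\op S)$ such that either $T^*=\infty$ or
$\|u(t)\|_{H^m}$ is unbounded as $t\to T^*$.
\end{lem}

Let $\varphi\in\op S$ with $\|\varphi\|_{\op X^{s,\sigma}}\le\eps$, and let $u$
be this solution. We put
\[
\gamma=\frac1{32q+16},\qquad t_0=\eps^{-1/3},\qquad r(t)=t^{-\gamma},\qquad
\rho(t)=2c_0r(t),
\]
and define for $t\ge1$
\[
\op N(t)=[v(t)]_0+\sum_{k\ge1}\frac{\rho(t)^{k-1}}{k!^q}[v(t)]_k.
\]

\begin{lem}\label{lem_short}
Assume only \ca. If $\eps$ is small, then $T^*>t_0$, $E_1(t)\le C\eps$ on
$[0,t_0]$, $\op N(t)+[v(t)]_2\le C\eps$ on $[1,t_0]$, and
\begin{equation}\label{v_t0}
|v_j(t_0,\xi)-\op F_{m_j}\varphi_j(\xi)|\le C\eps^{4/3}.
\end{equation}
\end{lem}

\begin{prp}\label{prp_apriori}
Assume \ca, \cw\ and $s\ge\kappa$. Let $t_0\le T<T^*$, and suppose that
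\begin{equation}\label{boot}
\op N(t)\le\eps\,t^{\gamma/3}\quad\text{for }t_0\le t\le T.
\end{equation}
If $\eps$ is small, then for $t_0\le t\le T$
\begin{align}
E_{r(t)}(t)&\le C\eps\exp(t^{4\gamma}),\label{top}\\
\op N(t)+[v(t)]_2&\le C\eps\,t^{C\eps}.\label{low}
\end{align}
Neither $C$ nor the smallness of $\eps$ depends on $T$.
\end{prp}

Both statements are proved in Section~\ref{sec_pf}.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
First let $\varphi\in\op S$. Since $t_0\to\infty$ as $\eps\to0$, we may assume
that $C\eps t^{C\eps}\le\frac12\eps t^{\gamma/3}$ for all $t\ge t_0$. In
particular \eqref{boot} holds with $T=t_0$. Let $T_*$ be the supremum of those
$T<T^*$ for which it holds, and suppose that $T_*<T^*$.

The function $\op N$ is a sum of non-negative continuous functions, so it is
lower semicontinuous. Hence \eqref{boot} holds with $T=T_*$.
Proposition~\ref{prp_apriori} gives $\op N(T_*)\le\frac12\eps T_*^{\gamma/3}$
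and $E_r(T_*)<\infty$ for $r=r(T_*)$. For finite $n$ the function $E_r^n$ is
continuous. By Proposition~\ref{prp_energy} and \eqref{XE}, it stays bounded on
some interval $[T_*,T_*+\eta]$, where $\eta>0$ and the bound are independent of
$n$. By \eqref{vE}, the series defining $\op N$ converges uniformly on this
interval. So $\op N$ is continuous there, which contradicts the definition of
$T_*$. Therefore $T_*=T^*$, and \eqref{top} shows that $T^*=\infty$. By
Lemma~\ref{lem_short}, \eqref{low} holds for all $t\ge1$.

A general $\varphi$ is a limit in $\op X^{s,\sigma}$ of $C_0^\infty$ functions
of norm at most $\eps$. By \eqref{top} and Lemma~\ref{lem_local}, their
solutions converge in $C([0,T];L^2)$ for every $T$. The limit is the unique
solution in $C([0,\infty);H^{2s})$, and it inherits the bounds above.

For $t\ge1$, \eqref{main_est} follows from \eqref{low}. For $t\le1$ it follows
from \eqref{mixed} and Lemma~\ref{lem_short}. By \eqref{R_terms} and
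\eqref{low}, we have $|R|\le C\eps t^{-1+C\eps}\jb\xi^{-s}$ for $t\ge1$. So
Lemma~\ref{lem_ode} applies with $t_1=1$. It shows that
$A(t,\xi)=\Phi_{-\log t}(\xi;v(t,\xi))$ has a continuous limit $Y^+(\xi)$, and
that
\[
|Y^+(\xi)|\le C\eps\jb\xi^{-s},\qquad
|A(t,\xi)-Y^+(\xi)|\le C\eps\,t^{-1+C\eps}\jb\xi^{-s}.
\]
Applying $\Phi_{\log t}$ and \eqref{flow}, we get \eqref{asymp}. Finally,
$|Y^+-A(t_0)|\le C\eps^{4/3}$, and \eqref{ODE} gives
$|A(t_0)-v(t_0)|\le C\eps^2\log t_0$. Together with \eqref{v_t0}, this proves
\eqref{Yplus}.
\end{proof}

\section{Proof of Lemma~\ref{lem_short} and Proposition~\ref{prp_apriori}}
\label{sec_pf}

\subsection{Estimates up to the time $t_0$}

We have $|x|^k\le\sigma^{-k/\sigma}k!^{1/\sigma}e^{|x|^\sigma}$ and
$q>1/\sigma$. Hence $E_1(0)\le C\eps$. Let $n<\infty$. As long as
$E_1^n\le\eps^{2/3}$ and $t\le t_0$, Proposition~\ref{prp_energy} and \eqref{XE}
give $E_1^n(t)\le C\eps\exp(C\eps^{1/3})$. By continuity, $T^*>t_0$ and
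$E_1^n\le C\eps$ on $[0,t_0]$, uniformly in $n$. The bound for $\op N+[v]_2$
follows from \eqref{vE} with $r=1$.

By the Duhamel formula, $u(t_0)$ differs from the free solution by
$O(t_0\eps^2)$ in $H^2$. So their profiles differ by $O(t_0^2\eps^2)$ in
$L^\infty$. The profile of the free solution is
$\op F_{m_j}[e^{im_j|x|^2/(2t_0)}\varphi_j]=\op F_{m_j}\varphi_j+O(\eps/t_0)$.
This gives \eqref{v_t0} and proves Lemma~\ref{lem_short}.\qed

\subsection{$L^2$-estimates and the remainder for large time}

We now assume \eqref{boot}. Note that $\|v(t)\|_{\rho(t)}\le\op N(t)$. For
$t_0\le t'\le t\le T$, \eqref{Xv} gives
\[
X_{r(t)}(t')\le X_{r(t')}(t')\le C\eps\,(t')^{-1+4\gamma}.
\]
We apply Proposition~\ref{prp_energy} on $[t_0,t]$ with the fixed radius
$r=r(t)$. Since $E_{r(t)}(t_0)\le E_1(t_0)\le C\eps$, we obtain \eqref{top}.

Write $\rho=\rho(t)$ and $k_0=3t^{4\gamma}$. By \eqref{vE} and \eqref{top},
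\[
\sum_{k>k_0}(k+1)^{2q}\omega_k(\rho)[v]_k
\le C\eps\,t^{(s+2)\gamma}\exp(t^{4\gamma})\,2^{-k_0}\le C\eps,
\]
because $2^{-k_0}\le\exp(-2t^{4\gamma})$. By \eqref{boot}, the corresponding sum
over $k\le k_0$ is at most $C\eps t^{(8q+1)\gamma}$. Consequently, for
$|\beta|\le2$,
\[
\|\pa_\xi^\beta v\|_\rho\le\rho^{-2}\sum_{k\ge0}(k+1)^{2q}\omega_k(\rho)[v]_k
\le C\eps\,t^{(8q+3)\gamma}.
\]
Since $(8q+4)\gamma=1/4$, it follows from \eqref{R_terms}, \eqref{algebra} and
\eqref{boot} that
\begin{equation}\label{R_est}
\|R(t)\|_{\rho(t)}\le C\eps\,t^{-3/4},\qquad t_0\le t\le T.
\end{equation}

\subsection{Pointwise estimates for large time}

By \eqref{R_est} and Lemma~\ref{lem_short}, Lemma~\ref{lem_ode} applies to
\eqref{v_eq} on $[t_0,T]$ for every $\xi$. In particular
$[v(t)]_0\le C\eps t^{C\eps}$. For $\alpha\ne0$ we write
\[
it\pa_t\pa_\xi^\alpha v=Dp(\xi;v)\,\pa_\xi^\alpha v+H_\alpha+\pa_\xi^\alpha R,
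\qquad h_k=\max_{|\alpha|=k}[H_\alpha]_0.
\]
The last assertion of Lemma~\ref{lem_ode} and the Duhamel formula give
\begin{equation}\label{duhamel}
[v(t)]_k\le Ct^{C\eps}\Bigl([v(t_0)]_k
+\int_{t_0}^t\bigl(h_k+[R]_k\bigr)\frac{dt'}{t'}\Bigr),\qquad k\ge1,
\end{equation}
with $C$ independent of $k$.

A monomial $\xi^\beta\sh v_j\sh v_l$ of $p$ contributes two kinds of terms to
$H_\alpha$. In the first kind, both $\sh v_j$ and $\sh v_l$ are differentiated
and $\xi^\beta$ is not. In the second kind, $\xi^\beta$ is differentiated. We
have $\sum_{k\ge1}\omega_k(\rho)[v]_k\le\rho\,\op N$, and each derivative of
$\xi^\beta$ carries a factor $\rho$. So, as in \eqref{algebra},
\[
\sum_{k\ge1}\omega_k(\rho)h_k
\le C(\rho\,\op N)^2+C\rho\bigl([v]_0+\rho\,\op N\bigr)^2
\le C\rho\bigl([v]_0^2+\rho\,\op N^2\bigr).
\]
We multiply \eqref{duhamel} by $\rho(t)^{k-1}/k!^q$, which is non-increasing in
$t$, and sum over $k\ge1$. This gives
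\[
\op N(t)\le Ct^{C\eps}\Bigl(\eps+\int_{t_0}^t
\bigl([v]_0^2+\rho\,\op N^2+\rho^{-1}\|R\|_\rho\bigr)\frac{dt'}{t'}\Bigr).
\]
The three terms in the integrand are bounded by $C\eps^2(t')^{C\eps}$,
$C\eps^2(t')^{-\gamma/3}$ and $C\eps(t')^{-1/2}$, respectively. Since
$\eps\log t\le t^\eps$, we get $\op N(t)\le C\eps t^{C\eps}$.

Finally, $h_2\le C([v]_0+[v]_1)^2\le C\op N^2$, and $[R]_2\le C\eps t^{-1/2}$ by
\eqref{R_est}. So \eqref{duhamel} with $k=2$ completes the proof of
\eqref{low}.\qed

\section{Proof of Theorem~\ref{thm_conv}}\label{sec_conv}

Fix $\varphi\in C_0^\infty$ with $\|\varphi\|_{\op X^{s,\sigma}}\le1$, and put
$\psi_j=\op F_{m_j}\varphi_j$. For small $\eps>0$ let $v^\eps$ be the profile of
the solution with data $\eps\varphi$, and set
\[
V^\eps(\tau,\xi)=\eps^{-1}v^\eps(t_0e^{\tau/\eps},\xi),\qquad t_0=\eps^{-1/3}.
\]
By \eqref{main_est}, $|\pa_\xi^\alpha V^\eps|\le Ce^{C\tau}$ for $|\alpha|\le2$,
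with $C$ independent of $\varphi$ and $\eps$. By \eqref{v_t0},
$V^\eps(0,\xi)\to\psi(\xi)$. By \eqref{v_eq} and \eqref{R_terms}, for fixed
$\xi$ and bounded $\tau$,
\[
i\pa_\tau V^\eps=p(\xi;V^\eps)+O\bigl(\eps^{-1}t_0^{-1}e^{-\tau/\eps}\bigr).
\]
The error has integral $O(t_0^{-1})$. So the Gronwall lemma shows that
$V^\eps(\cdot,\xi)$ converges as $\eps\to0$, locally uniformly on $[0,\infty)$,
to a solution of \eqref{ODE} with initial value $\psi(\xi)$.

Let $\xi_0\in\R^2$ and $Y,Z\in\C^N$. Take for $\varphi_j$ the product of
$e^{im_j\xi_0\cdot x}$ and a suitable linear combination of two fixed
$C_0^\infty$ functions. In this way we can arrange that
\[
\psi(\xi_0)=Y,\qquad\pa_{\xi_1}\psi(\xi_0)=Z,\qquad
\|\varphi\|_{\op X^{s,\sigma}}\le C\jb{\xi_0}^{2s}(|Y|+|Z|).
\]
So the preceding argument applies whenever $|Y|,|Z|\le c\jb{\xi_0}^{-2s}$, for a
small constant $c>0$. By \eqref{scaling}, all solutions of \eqref{ODE} are
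global. The Lipschitz bound in $\xi$ passes to the limit, and gives
\[
\bigl|(\pa_{\xi_1}\Phi_\tau)(\xi_0;Y)+D\Phi_\tau(\xi_0;Y)Z\bigr|\le Ce^{C\tau}.
\]
Comparing with the case $Z=0$ and using \eqref{scaling}, we obtain for all $\xi$
and $Y$
\[
|D\Phi_\tau(\xi;Y)|\le C\jb\xi^{2s}\exp\bigl(C\jb\xi^{2s}|Y|\tau\bigr).
\]
It remains to remove the factor $\jb\xi^{2s}$ in front. If $\jb\xi^2|Y|\tau$ is
below a small constant, then $|D\Phi_\tau|\le2$ by the local theory for
\eqref{ODE}. Otherwise
$\jb\xi^{2s}\le e^{2s\jb\xi}\le\exp(C\jb\xi^3|Y|\tau)$. This proves \cw.\qed

\section{Proof of Theorem~\ref{thm_blow}}\label{sec_blow}

The example has two parts. The first is the system
\begin{equation}\label{amp}
\op L_2g=0,\qquad\op L_1y=ig\cc y,\qquad\op L_jz_j=(B(y)z)_j\quad(j=1,2,3),
\end{equation}
where
\[
B(y)=\begin{pmatrix}0&\cc y&0\\(1-i)y&0&i\cc y\\0&y&0\end{pmatrix}.
\]
It satisfies \ca. Since it can be solved as a succession of linear equations,
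data in $\op S$ give global solutions in $\op S$. The second part consists of
free waves $h_1$, $h_2$, $f$ and one nonlinear equation:
\begin{equation}\label{w_eq}
\op L_1h_1=\op L_1h_2=\op L_{10}f=0,\qquad
\op L_{22}w=f^2\bigl(h|w|^2+z_2\bigr),
\end{equation}
where $h=h_2\pa_{x_1}h_1-h_1\pa_{x_1}h_2$. The last equation is not quadratic,
but it becomes so after further unknowns are added.

\begin{prp}\label{prp_embed}
There is a system \eqref{NLS} satisfying \ca\ and \cw\ with the following
property. For every smooth solution of \eqref{amp}--\eqref{w_eq}, the system is
solved by a fixed finite list of monomials in $g,y,z,h_1,h_2,f,w$, their
conjugates and their $x$-derivatives. The list contains $w$, and it contains no
constant.
\end{prp}

\begin{prp}\label{prp_amp}
Let $g(0)=y(0)=i\eps e^{-|x|^2/2}$, with $\eps>0$ small and fixed. There is
$\delta>0$ such that, for all large $T$, there are a solution $z^T$ of the last
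three equations in \eqref{amp} and a number $\Theta_T\ge\exp(T^{\delta/2})$ with
\[
z^T(0)\to0\ \text{ in }\op S,\qquad
\|\Theta_T^{-1}z_2^T-1\|_{L^2(\op C_T)}\to0\qquad(T\to\infty).
\]
Here $\op C_T=[T-1,T]\times\{|x|\le1\}$.
\end{prp}

\subsection{Blow-up}

We first deduce Theorem~\ref{thm_blow}, by the test function method as in
\cite{IW}. Take $g$ and $y$ as in Proposition~\ref{prp_amp}, $z=iz^T$, $w(0)=0$
and
\[
h_2=\frac\eps{1+it}e^{-\frac{|x|^2}{2(1+it)}},\qquad h_1=\frac{x_1h_2}{1+it},
\qquad f=\frac\eps{1+it}e^{-\frac{5|x|^2}{1+it}}.
\]
The equation for $w$ has smooth, rapidly decreasing coefficients and no
derivatives in the nonlinearity. So $w$ exists in every $H^m$ as long as it is
bounded in $L^\infty$. Suppose that it exists on $[0,T]$. Since
$h=h_2^2/(1+it)$, we have, uniformly on $\op C_T$ as $T\to\infty$,
\[
i\op L_{22}w=(1+o(1))\,\eps^4T^{-5}|w|^2+(1+o(1))\,\eps^2T^{-2}z_2^T.
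\]
Let $\chi$ be the translate to $\op C_T$ of a fixed non-zero test function
$\chi_0\ge0$ supported in the interior of $\op C_0$. We multiply by $\chi^4$,
integrate by parts and take the real part. With some $c>0$ this gives
\begin{align*}
\frac{\eps^4}{2T^5}\iint\chi^4|w|^2+c\,\eps^2T^{-2}\Theta_T
&\le C\iint\chi^2|w|\\
&\le\frac{\eps^4}{2T^5}\iint\chi^4|w|^2+C\eps^{-4}T^5.
\end{align*}
This is impossible for large $T$. So $w$ becomes unbounded no later than $T$. By
uniqueness (Lemma~\ref{lem_local}), the same holds for the corresponding
solution of the system in Proposition~\ref{prp_embed}. Now take $\eps=1/n$, and
choose $T=T(n)$ so large that, in addition, the first $n$ Schwartz seminorms of
$z^T(0)$ are at most $1/n$. The resulting data tend to zero in $\op S$.\qed

\subsection{Proof of Proposition~\ref{prp_embed}}

For $U$ and $V$ of masses $\mu_U$ and $\mu_V$, we use the null gauge forms of
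\cite{IKS},
\[
Q_a(U,V)=\mu_VV\pa_{x_a}U-\mu_UU\pa_{x_a}V.
\]
When $U$ and $V$ are unknowns or their conjugates, these terms contribute
nothing to $p$. A direct calculation gives
\begin{equation}\label{wronski}
Q_1(h_1U,h_2V)-Q_1(h_2U,h_1V)=(\mu_U+\mu_V+2)\,hUV.
\end{equation}

\emph{Step 1: products of free waves.} By a wave monomial we mean a product of
$x$-derivatives, of any order $\ge0$, of $h_1$, $h_2$, $f$ and their conjugates.
Let $\Pi$ be a wave monomial of degree $d$ and mass $\mu\ne0$. If $d=1$, then
$\op L\Pi=0$. If $d\ge2$, then $\op L\Pi$ is a linear combination of wave
monomials of degree $d$ and mass $\mu$. Each of these has a factor whose mass
differs from $\mu$, because $d\mu\ne\mu$. So each is a product of two wave
monomials of lower degree and non-zero mass. By induction on $d$, any finite set
of wave monomials of non-zero mass is contained in a finite set which solves a
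quadratic system satisfying \ca. In that system, each equation involves only
monomials of lower degree. We therefore use such monomials freely as unknowns.

\emph{Step 2: the remaining unknowns.} Put $h_3=\pa_{x_1}h_1$ and
$h_4=\pa_{x_1}h_2$, so that $h=h_2h_3-h_1h_4$. Let
$\op K=\{f,f^2,f^3,\cc f,\cc f^{\,3}\}$. Let $\op M$ be the set of products
$M=Pk$, where $k\in\op K$ and $P$ is a monomial of degree $0$, $1$ or $2$ in
$h_1,\dots,h_4$ and their conjugates. The mass of such an $M$ is within $2$ of
one of $10,20,30,-10,-30$. So $M$, $Mf^2$ and $Mw$ have non-zero masses. Besides
wave monomials and $g,y,z$, our unknowns are
\[
w,\qquad W_M=Mw\quad(M\in\op M),\qquad w_a=\pa_{x_a}w\quad(a=1,2).
\]

We claim that for $M\in\op M\cup\{1\}$ the function $Mf^2h|w|^2$ is a linear
combination of terms $Q_1(W_{M'},\cc{W_{M''}})$. Write $M=Pk$ and $P=P_1P_2$,
with $P_1$ and $P_2$ of degree at most one. We have $kf^2=k_1\cc{k_2}$ with
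$k_1,k_2\in\op K$ given by the table
\[
\begin{array}{c|cccccc}
k&1&f&f^2&f^3&\cc f&\cc f^{\,3}\\\hline
k_1&f&f^2&f^3&f^2&f^2&f^2\\
k_2&\cc f&\cc f&\cc f&\cc f^{\,3}&f&f^3
\end{array}
\]
Apply \eqref{wronski} with $U=P_1k_1w$ and $V=P_2\cc{k_2w}$. For $j=1,2$, both
$h_jU$ and $\cc{h_jV}$ are among the $W_{M'}$. The factor $\mu_U+\mu_V+2$ is the
mass of $Mw$, which is not zero. This proves the claim.

Thus the equation for $w$ reads $\op Lw=(\text{null forms})+f^2\cdot z_2$. If
$M\in\op M$ has mass $\mu$, and $m=22$, then
\begin{align*}
\op LW_M={}&Mf^2h|w|^2+(Mf^2)\,z_2+w\,\op LM\\
&-\frac{m^2w\,\Delta M-2\mu m\nabla M\cdot\nabla w+\mu^2M\Delta w}
{2\mu m(\mu+m)}.
\end{align*}
Here $\op LM$ and $\Delta M$ are linear combinations of wave monomials of mass
$\mu$, and
\[
\mu M\Delta w=m\nabla M\cdot\nabla w-\sum_{a=1}^2Q_a(M,w_a).
\]
So $\op LW_M$ is a sum of null forms and of quadratic terms, with at most first
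derivatives, in the wave monomials, $z_2$ and $w$. Finally,
\[
\op Lw_a=\pa_{x_a}\bigl[(W_{h_2h_3f^2}-W_{h_1h_4f^2})\,\cc w+f^2\cdot z_2\bigr].
\]
Regarding all the unknowns as independent, we obtain a system \eqref{NLS} which
satisfies \ca.

\emph{Step 3: the condition \cw.} Arrange the unknowns in blocks, in the
following order: the wave monomials by increasing degree, $g$, $y$, $z$, $w$,
$(W_M)$, $(w_a)$. The null forms drop out of \eqref{ODE}. So the right-hand side
for each block depends only on earlier blocks, except for the blocks
\[
Y_y'=Y_g\cc{Y_y},\qquad iY_z'=B(Y_y)Y_z.
\]
Here $Y_g=|Y_g|e^{2i\phi}$ is constant, and
\begin{equation}\label{pump}
Y_y(\tau)=e^{i\phi}\bigl(c_1e^{|Y_g|\tau}+ic_2e^{-|Y_g|\tau}\bigr),\qquad
c_1,c_2\in\R.
\end{equation}
Unless $Y_y\equiv0$, its argument $\vartheta(\tau)$ is monotone and has total
variation at most $\pi/2$. With
$\op G_\vartheta=\diag(e^{-i\vartheta},1,e^{i\vartheta})$ we have
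\begin{equation}\label{gauge}
B(|Y_y|e^{i\vartheta})=|Y_y|\,\op G_\vartheta B(1)\op G_\vartheta^{-1}.
\end{equation}
So $\tilde Z=\op G_\vartheta^{-1}Y_z$ satisfies
$i\tilde Z'=|Y_y|B(1)\tilde Z+O(|\vartheta'||\tilde Z|)$. The matrix $B(1)$ has
the simple real eigenvalues $0,\pm1$. Hence the evolution operator of the
$z$-block between any two times is bounded by an absolute constant.

Let $|Y(0)|\le\jb\xi^{-2}$. By induction over the blocks,
$|Y(\tau)|\le C\jb\xi^{-2}e^{C\tau}$, and so $|Dp(\xi;Y(\tau))|\le Ce^{C\tau}$.
The linearized equation is block triangular. The evolution operators of its
diagonal blocks between times in $[0,\tau]$ are bounded by $Ce^\tau$. A second
induction gives $|D\Phi_\tau|\le Ce^{C\tau}$. This is \cw\ with
$\kappa=2$.\qed

\subsection{Proof of Proposition~\ref{prp_amp}}

We use geometric optics with a complex phase, as in the classical necessary
conditions for well-posedness (see \cite{Miz}). The number of terms in the
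expansion will be a power of $T$. Constants may now depend on $\eps$, but not on
$T$.

\emph{Step 1: the function $y$.} The system for $(g,y)$ satisfies \ca\ and \cw.
We apply Theorem~\ref{thm_main} to it with $\sigma=1$, $s=5$ and $q=8$. We have
$\op F_2[g(0)]=2\eps e^{-2|\xi|^2}$ and $\op F_1[y(0)]=\eps e^{-|\xi|^2/2}$.
Write $Y_g^+(0)=\delta e^{2i\phi}$ with $\delta>0$. By \eqref{Yplus},
\[
\delta=2\eps+O(\eps^{4/3}),\qquad\sup_\xi|Y_g^+(\xi)|\le5\delta/4,
\]
and we may take $\phi=O(\eps^{1/3})$, so that
$\varrho:=\re(e^{-i\phi}Y_y^+(0))>0$. Let $v_y$ be the profile of $y$. From
\eqref{asymp}, \eqref{pump} and \eqref{low} we get, for $t\ge1$,
\begin{gather}
\|v_y(t)\|_{L^\infty}\le Ct^{5\delta/4},\qquad
v_y(t,0)=\varrho e^{i\phi}t^\delta+O(t^{-\delta}),\label{y1}\\
|\pa_\xi^\alpha v_y(t,\xi)|\le(Ct^{1/100})^{|\alpha|}\,|\alpha|!^8\qquad
(\alpha\ne0).\label{y2}
\end{gather}
We assume that $\eps$ is so small that $\delta<1/1000$. With
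$\Lambda=\diag(1,\frac12,\frac13)$, the profile $v_z$ of $z$ has to solve
\begin{equation}\label{vz}
it\pa_tv_z+\frac1{2t}\Lambda\Delta_\xi v_z=B(v_y)v_z.
\end{equation}

\emph{Step 2: the unstable mode.} Let $B_0=B(e^{i\phi})$. For small $\theta$,
the matrix $\Lambda+\theta B_0$ is diagonalized by an analytic matrix
$S(\theta)$ with $S(0)=I$. By \eqref{gauge} and second order perturbation
theory, its eigenvalues are, up to $O(\theta^3)$,
\[
\lambda_1=1+(2-2i)\theta^2,\qquad\lambda_2=\tfrac12+(8i-2)\theta^2,\qquad
\lambda_3=\tfrac13-6i\theta^2.
\]
So $\lambda_2$ has the largest imaginary part. We work on $[t_1,T]$, where
$t_1=T^{2/3}$. Choose $\eta\in\R^2$ and define $\theta(t)$, $\psi(t)$ by
\[
|\eta|^2=2\varrho\,T^{1+\delta}\log T,\qquad
\theta(t)=\frac{(t/T)^{1+\delta}}{\log T},\qquad
\psi(t)=\int_{t_1}^t\frac{|\eta|^2}{2(t')^2}\lambda_2(\theta(t'))\,dt'.
\]
Then $|\eta|^2\theta/(2t)=\varrho t^\delta$. For large $T$ the function
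$\im\psi$ is increasing, and
\begin{equation}\label{gain}
C^{-1}T^\delta/\log T\le\im\psi(T)\le CT^\delta/\log T.
\end{equation}
The substitution $v_z=e^{i\eta\cdot\xi-i\psi(t)}a$ turns \eqref{vz} into
\begin{gather*}
it\pa_ta=\frac{|\eta|^2}{2t}\bigl(\Lambda+\theta B_0-\lambda_2(\theta)\bigr)a
+\op Pa,\\
\op P=B(v_y)-\varrho t^\delta B_0
-\frac1{2t}\Lambda(2i\eta\cdot\nabla_\xi+\Delta_\xi).
\end{gather*}
Let $U(t,t')$ be the evolution matrix of this equation without $\op P$. In the
variable $S(\theta)^{-1}a$, that equation is diagonal up to a term whose
integral in time is $O(1/\log T)$. The diagonal evolution is contractive and
fixes the second basis vector $e_2$. Hence, for large $T$,
\begin{equation}\label{U}
|U(t,t')|\le2\quad(t_1\le t'\le t\le T),\qquad U(t,t_1)e_2=e_2+O(1/\log T).
\end{equation}

\emph{Step 3: an approximate solution.} Let $\zeta$ be supported in the unit
disc, equal to $1$ near the origin, and such that
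$|\pa^\alpha\zeta|\le C^{|\alpha|+1}|\alpha|!^8$. Define
\[
a_0=\zeta(T^{1/20}\xi)\,U(t,t_1)e_2,\qquad
a_{j+1}=-i\int_{t_1}^tU(t,t')\,(\op Pa_j)(t')\,\frac{dt'}{t'}.
\]
All $a_j$ are supported in $|\xi|\le T^{-1/20}$. Let
$n=\lfloor T^{1/320}\rfloor$. For $l\le2n+2$ we use the submultiplicative norms
\[
\|a\|_{(l)}=\sum_{|\alpha|\le l}\frac{T^{-|\alpha|/10}}{\alpha!}
\sup_{|\xi|\le T^{-1/20}}|\pa_\xi^\alpha a|.
\]
In this range $|\alpha|!^8\le(CT^{1/40})^{|\alpha|}$. Hence
$\|a_0\|_{(l)}\le C$. On $[t_1,T]$, \eqref{y1} and \eqref{y2} give
\[
\|B(v_y)-\varrho t^\delta B_0\|_{(l)}
\le C\bigl(T^{-2\delta/3}+T^{-\frac1{20}+\frac1{100}}
+T^{-\frac1{10}+\frac1{100}+\frac1{40}}\bigr)\le CT^{-2\delta/3}.
\]
For large $T$ we also have
\[
\|\pa_{\xi_b}a\|_{(l-1)}\le lT^{1/10}\|a\|_{(l)}\le T^{1/9}\|a\|_{(l)},\qquad
|\eta|/t\le T^{-1/7},\qquad1/t\le T^{-2/3}.
\]
Therefore $\|\op Pa\|_{(l-2)}\le CT^{-2\delta/3}\|a\|_{(l)}$, with $C$
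independent of $l$. By \eqref{U}, each time integration costs at most
$2\log T$. By induction, for large $T$,
\[
\|a_j\|_{(2n+2-2j)}\le CT^{-j\delta/2}\quad(j\le n),\qquad
\|\op Pa_n\|_{L^\infty}\le e^{-n}.
\]
Thus $a=\sum_{j\le n}a_j$ equals $a_0+O(T^{-\delta/2})$. The function
$v^{\rm app}=e^{i\eta\cdot\xi-i\psi}a$ solves \eqref{vz} up to the error
$-e^{i\eta\cdot\xi-i\psi}\op Pa_n$.

\emph{Step 4: the exact solution.} Let $z$ be the solution on $[0,\infty)$ whose
profile equals $v^{\rm app}$ at $t=t_1$. By the $L^2$ estimate for \eqref{vz},
\eqref{y1} and \eqref{gain},
\[
\sup_{[t_1,T]}\|v_z-v^{\rm app}\|_{L^2}\le C\exp\bigl(CT^{5\delta/4}-n\bigr)\to0,
\]
because $5\delta/4<1/320$. On $\op C_T$ we have $|\xi|=|x|/t\le2/T$. There
$\zeta(T^{1/20}\xi)=1$, and $\eta\cdot\xi$, $|x|^2/t$ and $\psi(t)-\psi(T)$ tend
to zero uniformly. With \eqref{U} we obtain
\[
\|Te^{i\psi(T)}z_2-1\|_{L^2(\op C_T)}\to0.
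\]

It remains to estimate $z(0)$. Put
$N_m(z;t)=\sum_{|\alpha|+|\beta|\le m}\|\Gamma^\alpha\pa_x^\beta z(t)\|_{L^2}$.
At $t=0$ these norms define the topology of $\op S$. Each $N_m(g;t)$ is
constant, and $\|g(t)\|_{L^\infty}\le C/(1+t)$. Apply $\Gamma^\alpha\pa_x^\beta$
to the equation for $y$, and use the $L^2$ estimate and induction on $m$. This
gives $N_m(y;t)\le C_m(1+t)^{C_m}$. The same argument for $z$, backward in time,
gives
\[
N_m(z;0)\le C_mT^{C_m}\exp\Bigl(C_m\int_0^{t_1}\|y\|_{L^\infty}\,dt\Bigr)
N_m(z;t_1)\le C_m\exp\bigl(C_mT^{5\delta/6}\bigr).
\]
Here we used \eqref{y1} and the explicit form of $v^{\rm app}(t_1)$, which shows
that $N_m(z;t_1)\le C_mT^{C_m}$. Now set
\[
z^T=e^{i\re\psi(T)-\frac12\im\psi(T)}z,\qquad
\Theta_T=T^{-1}e^{\frac12\im\psi(T)}.
\]
By \eqref{gain}, these have the required properties.\qed

\appendix
\section{Appendix: Proof of Lemma~\ref{lem_local}}

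As in the proof of \eqref{Hm}, the family $(\pa_x^\beta\sh u)_{|\beta|\le m}$
solves a system \eqref{linear}. So Lemma~\ref{lem_energy} gives the continuity
in $H^m$. The difference $w=\sh{(u-u')}$ of two solutions also solves such a
system. Its coefficients $b$ are linear in the two solutions, their conjugates
and their first derivatives, and $|G|\le C|w|$. This gives the $L^2$ estimate.

For the existence, replace $\op L_{m_j}$ by $\op L_{m_j}-i\nu\Delta$ with
$0<\nu\le1$. The resulting semilinear parabolic system has a solution $u^\nu$ in
all Sobolev spaces, as long as its $H^m$ norm stays bounded. The proof of
\eqref{Hm} applies to $u^\nu$ uniformly in $\nu$. Hence there is $T>0$,
depending only on $\|\varphi\|_{H^m}$, such that the $u^\nu$ are bounded in
$C([0,T];H^{m'})$ for every $m'$. The difference of $u^\nu$ and $u^{\nu'}$
solves a system \eqref{linear} with $\|G\|\le C\|w\|+C|\nu-\nu'|$. So $u^\nu$
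converges as $\nu\to0$ to a solution $u\in\bigcap_{m'}C([0,T];H^{m'})$ of
\eqref{NLS}. Iteration gives the maximal solution and the alternative for $T^*$.

Finally we show by induction on $n$ that
$\jb x^n\pa_x^\beta u\in L^\infty(0,T;L^2)$ for all $\beta$. For $0<\lambda\le1$
let $\phi=\jb x^n\jb{\lambda x}^{-n}$. This weight is bounded, and
$|\nabla\phi|+|\Delta\phi|\le C\jb x^{n-1}$ uniformly in $\lambda$. By the
induction hypothesis, $w=(\phi\,\pa_x^\beta\sh u)_{|\beta|\le m'}$ solves a
system \eqref{linear} with $\|G\|\le C\|w\|+C$, uniformly in $\lambda$. We apply
Lemma~\ref{lem_energy} and let $\lambda\to0$. This completes the induction, and
interpolation gives $u\in C([0,T];\op S)$.\qed

\begin{thebibliography}{99}

\bibitem{Aka} K.~Akase,
\emph{Local well-posedness for a system of quadratic derivative nonlinear
Schr\"odinger equations}, arXiv:2505.06681.

\bibitem{HLN} N.~Hayashi, C.~Li and P.~I.~Naumkin,
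\emph{On a system of nonlinear Schr\"odinger equations in 2D},
Differential Integral Equations {\bf 24} (2011), 417--434.

\bibitem{Hira} H.~Hirayama,
\emph{Well-posedness and scattering for a system of quadratic derivative
nonlinear Schr\"odinger equations with low regularity initial data},
Commun. Pure Appl. Anal. {\bf 13} (2014), 1563--1591.

\bibitem{IKS} M.~Ikeda, S.~Katayama and H.~Sunagawa,
\emph{Null structure in a system of quadratic derivative nonlinear
Schr\"odinger equations}, Ann. Henri Poincar\'e {\bf 16} (2015), 535--567.

\bibitem{IW} M.~Ikeda and Y.~Wakasugi,
\emph{Small-data blow-up of $L^2$-solution for the nonlinear Schr\"odinger
equation without gauge invariance},
Differential Integral Equations {\bf 26} (2013), 1275--1285.

\bibitem{KS} S.~Katayama and D.~Sakoda,
\emph{Asymptotic behavior for a class of derivative nonlinear Schr\"odinger
systems}, SN Partial Differ. Equ. Appl. {\bf 1} (2020), Paper No.~12.

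\bibitem{Keir1} J.~Keir,
\emph{The weak null condition and global existence using the $p$-weighted
energy method}, arXiv:1808.09982.

\bibitem{Keir2} J.~Keir,
\emph{Global existence for systems of nonlinear wave equations with bounded,
stable asymptotic systems}, arXiv:1906.01649.

\bibitem{Li} C.~Li,
\emph{Decay of solutions for a system of nonlinear Schr\"odinger equations in
2D}, Discrete Contin. Dyn. Syst. {\bf 32} (2012), 4265--4285.

\bibitem{LR} H.~Lindblad and I.~Rodnianski,
\emph{The weak null condition for Einstein's equations},
C. R. Math. Acad. Sci. Paris {\bf 336} (2003), 901--906.

\bibitem{MSU} S.~Masaki, J.~Segata and K.~Uriya,
\emph{Small-data global existence and polynomial $L^2$ growth for an integrable
cubic Schr\"odinger system}, arXiv:2612.12237.

\bibitem{MU} S.~Masaki and K.~Uriya,
\emph{Modified scattering type asymptotic behavior for a quadratic nonlinear
Schr\"odinger system under the mass-resonance condition in two dimensions},
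arXiv:2606.02088.

\bibitem{Miz} S.~Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{SS} D.~Sakoda and H.~Sunagawa,
\emph{Small data global existence for a class of quadratic derivative nonlinear
Schr\"odinger systems in two space dimensions}, arXiv:1804.05540.

\bibitem{Sha} J.~Shatah,
\emph{Normal forms and quadratic nonlinear Klein--Gordon equations},
Comm. Pure Appl. Math. {\bf 38} (1985), 685--696.

\end{thebibliography}
\end{document}
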